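\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert {#1} \right\rvert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Short proofs of normal forms for CR singular Levi-flats]
{Short proofs of the normal form theorems for CR singular
codimension two Levi-flat submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Lebl classified the CR singular Levi-flat quadrics of codimension
two. For perturbations of $w=\bar z_1z_2+\bar z_1^2$ they extended the
Levi-foliation across the singularity, exhibited a large class equivalent to
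the quadric, and constructed a formal normal form in $\C^3$. We give short
proofs of all four theorems in full generality. The first reduces to a
dimension count, the second to a divisibility, and the third to one
application of Weierstrass preparation. For the fourth we normalize a deck
involution by two explicit substitutions. As a byproduct, formal and
biholomorphic equivalence agree for these submanifolds of $\C^3$, although
the formal normal form may diverge.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^{n+1}$ be a real-analytic submanifold of real codimension
two with a CR singularity at the origin. In suitable coordinates
$(z,w)\in\C^n\times\C$ it is a graph
\begin{equation}\label{eq:M}
w=\rho(z,\bar z)=Q(z,\bar z)+O(3),\qquad Q=z^*Az+z^*B\bar z,
\end{equation}
where $A$ and $B$ are complex matrices and $B$ is symmetric. One calls $M$
\emph{Levi-flat} if the Levi-map vanishes on the set $M_{CR}$ of CR points.
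Then $M_{CR}$ carries the \emph{Levi-foliation}, whose leaves are complex
manifolds of dimension $n-1$. We are interested in normal forms for such $M$.
All submanifolds and maps below are germs at the origin, and maps fix the
origin.

For $n=1$ Levi-flatness is automatic, and the subject goes back to
Bishop~\cite{Bishop}. Normal forms in that dimension are due to
Moser--Webster~\cite{MW} and, for vanishing Bishop invariant, to
Moser~\cite{Moser} and Huang--Yin~\cite{HY}. Coffman~\cite{Coffman}
classified all quadratic parts for $n=2$. CR singular images of CR manifolds
were studied in \cite{LMSSZ,LNR1,LNR2}. A recent survey is~\cite{GS}.

The Levi-flat theory for $n\ge2$ was developed by Gong and Lebl~\cite{GL}.
Theorems \ref{thm:quad}--\ref{thm:formal} below are their four main results,
and our purpose is to prove them more simply. The first describes the
quadratic part.

\begin{thm}\label{thm:quad}
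Let $M$ be given by \eqref{eq:M} with $n\ge2$ and $Q\not\equiv0$. If $M$ is
Levi-flat, then so is the quadric $w=Q$, and this quadric is
biholomorphically equivalent to exactly one of
\begin{equation*}
\begin{aligned}
\text{(A.$k$)}\quad & w=\bar z_1^2+\dots+\bar z_k^2, && 1\le k\le n,\\
\text{(B.$\gamma$)}\quad & w=\abs{z_1}^2+\gamma\bar z_1^2, && \gamma\ge0,\\
\text{(C.$\epsilon$)}\quad & w=\bar z_1z_2+\epsilon\bar z_1^2, && \epsilon=0,1.
\end{aligned}
\end{equation*}
\end{thm}

The label is called the \emph{type} of $M$, and the quadric C.1 is written
$M_{C.1}$. For the last two types the foliation survives at the singularity.

\begin{thm}\label{thm:fol}
Let $M\subset\C^{n+1}$, $n\ge2$, be real-analytic and Levi-flat of type C.0
or C.1. The Levi-foliation extends to a nonsingular real-analytic foliation
of $M$. Moreover, some real-analytic CR map
$(\R^2\times\C^{n-1},0)\to\C^{n+1}$ is a diffeomorphism onto $M$.
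\end{thm}

If $\bar z_1$ is the only conjugated variable in a type C.1 equation, the
higher order terms can be removed.

\begin{thm}\label{thm:mixed}
Let $n\ge 2$ and let $r=O(3)$ be convergent. The submanifold
\begin{equation*}
w=\bar z_1z_2+\bar z_1^2+r(z_1,\dots,z_n,\bar z_1)
\end{equation*}
is Levi-flat and biholomorphically equivalent to $M_{C.1}$. If $r$ is a
formal series, the submanifold is formally equivalent to $M_{C.1}$.
\end{thm}

To state the general normal form in $\C^3$, use coordinates $(z,\xi)$ on
$\R^2\times\C$, where $z\in\C=\R^2$, and put $w=\bar z\xi+\bar z^2$ and
$\eta=\bar z+\xi/2$. For a formal series $a=\sum a_{ijk}z^i\xi^jw^k$, let
$M_a$ be the image of
\begin{equation*}
\varphi_a=\bigl(z+a(z,\xi,w)\,w\eta,\ \xi,\ w\bigr).
\end{equation*}
Thus $M_0=M_{C.1}$. Give $z^i\xi^jw^k$ the weight $i+j+2k$. If $a\ne0$, let
$s$ be its lowest weight and $a_s$ its part of weight $s$. Among the
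monomials of $a_s$ with the largest exponent of $\xi$ select one,
$z^{i_*}\xi^{j_*}w^{k_*}$, by any fixed rule that depends only on the
exponents. We say $a$ is \emph{normalized} if $a=0$ or
\begin{equation}\label{eq:normalized}
a_{i_*(j_*+m)k_*}=0\qquad\text{for all } m\ge1 .
\end{equation}
For $c\in\C\setminus\{0\}$ let $\delta_c(z,\xi,w)=(cz,\bar c\xi,\bar c^2w)$.

\begin{thm}\label{thm:formal}
Every real-analytic Levi-flat $M\subset\C^3$ of type C.1 is formally
equivalent to some $M_a$ with $a$ normalized. The series $a$ is unique up to
\begin{equation}\label{eq:dilation}
a\mapsto c^{-1}\bar c^{\,3}\,a\circ\delta_c .
\end{equation}
If $a\ne0$, the formal automorphisms of $M_a$ are exactly the $\delta_c$ for
which \eqref{eq:dilation} fixes $a$. They form a finite group or a circle.
\end{thm}

This is the detailed version, Theorem~14.3 of \cite{GL}. We cite the arXiv
text, which omits the factor $c^{-1}$ in \eqref{eq:dilation}; the factor is
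forced by \eqref{eq:dilcheck} below. We also recover the automorphism group
of $M_{C.1}$ in Proposition~\ref{prop:aut}.

Gong and Lebl left open whether the normalization can be made convergent,
even for $a=0$. Our proof answers this with little extra work.

\begin{thm}\label{thm:conv}
Formally equivalent real-analytic Levi-flat submanifolds of type C.1 in
$\C^3$ are biholomorphically equivalent. However, there is such a
submanifold that no convergent map takes to the normal form of
Theorem~\ref{thm:formal}.
\end{thm}

Let us compare our proofs with those of \cite{GL}, the only earlier ones we
know. There Theorem~\ref{thm:quad} uses a theorem of Forn{\ae}ss on limits of
complex varieties, Segre varieties, a case analysis in $\C^3$, and slicing.
We look instead at the range of one real-linear map, in all dimensions at
once. For Theorem~\ref{thm:fol}, the analysis of the null cone of the
Levi-map is replaced by a divisibility. For Theorem~\ref{thm:mixed}, a formal
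induction and a separate convergence proof are both replaced by the remark
that the new coordinates are the coefficients of a Weierstrass polynomial.
Finally, the proof of Theorem~\ref{thm:formal} in \cite{GL} solves for five
series at once and alternates between two normalizations, the second of which
disturbs the first. Here the first normalization is explicit, and the group
preserving it is found exactly. That group is the group of invertible series
in one variable, so only one unknown series remains.

Several ideas are borrowed. Classification by deck involutions is the method
of Moser and Webster~\cite{MW}. From \cite{GL} we take the use of CR
parametrizations (see also \cite{LMSSZ}), the involution of the quadric, and
the coefficient computation behind \eqref{eq:normalized}, which we redo in
Lemma~\ref{lem:action}. Lebl, Noell, and Ravisankar~\cite{LNR1} use
Weierstrass division in $\bar z_1$ to extend CR functions, and they list the
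quadrics that involve only one conjugated variable, as we do in
\S\ref{sec:quad}. In \cite{LNR2} they show that in $\C^3$ the CR structure
extends exactly when a quotient of the $\rho_{\bar z_j}$ is real-analytic;
this is the condition we verify in \S\ref{sec:fol}. No result of these
papers is assumed. Beyond basic facts on power series, we use only the
implicit function, Frobenius, and Weierstrass preparation theorems.

\section{The Levi-map of a codimension two graph}\label{sec:levi}

Let $M$ be given by \eqref{eq:M} with $Q\not\equiv0$, and use $z$ as a
coordinate on $M$. Define a column vector $p$ and a matrix $L$ by
\begin{equation*}
p_j=\rho_{\bar z_j},\qquad L_{jk}=\rho_{\bar z_jz_k}.
\end{equation*}
A vector $\sum v_j\partial_{z_j}+\alpha\partial_w$ is tangent to $M$ when it
annihilates $w-\rho$ and $\bar w-\bar\rho$, that is, when
$\alpha=\sum v_j\rho_{z_j}$ and $v^*p=0$. Hence $M_{CR}$ is the dense open
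set $\{p\ne0\}$, and there $T^{(1,0)}M$ is identified with $p^\perp$. The
Levi-map is the restriction to $T^{(1,0)}M$ of the complex Hessians of the
real and imaginary parts of $\rho-w$. Its components are the real and
imaginary parts of $v^*Lv$. So $M$ is Levi-flat if and only if
\begin{equation}\label{eq:LF}
v^*Lv=0\qquad\text{whenever } p\ne0 \text{ and } v^*p=0 .
\end{equation}
By polarization we then have $u^*Lv=0$ for all $u,v\in p^\perp$ at CR points.

If $\rho$ does not involve $\bar z_2,\dots,\bar z_n$, then $M$ is Levi-flat.
Indeed, only the first row of $L$ can be nonzero, and $v_1=0$ in
\eqref{eq:LF}.

\section{Classification of the Levi-flat quadrics}\label{sec:quad}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
For the quadric $w=Q$, the matrix $L$ is $A$ and the vector $p$ is
$p^0(z)=Az+2B\bar z$. Let $E\subset\C^n$ be the range of the real-linear map
$p^0$. As $t\to0$ in $\R$, we have $p(tz)/t\to p^0(z)$ and $L(tz)\to A$.
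If $p^0(z)\ne0$ and $v\perp p^0(z)$, the orthogonal projection of $v$ onto
$p(tz)^\perp$ tends to $v$. Passing to the limit in \eqref{eq:LF} gives
\begin{equation}\label{eq:LFQ}
v^*Av=0\qquad\text{whenever $v$ is orthogonal to some nonzero vector of $E$.}
\end{equation}
This says that the quadric is Levi-flat.

If $A=0$, we diagonalize the symmetric matrix $B$ by congruence and obtain
A.$k$. Suppose $A\ne0$. We claim that $E$ lies in a complex line.

Pick $v$ with $v^*Av\ne0$. By \eqref{eq:LFQ} the map $E\to\C$,
$e\mapsto v^*e$, is injective, so $\dim_\R E\le2$. If the claim fails, $E$ is
the real span of two $\C$-independent vectors. A linear substitution
$z\mapsto Cz$ replaces $E$ by $C^*E$, so we may assume $E=\R^2\times\{0\}$.
Then $p^0$ is real-valued, which forces $A=2\bar B$. In particular $A$ is
symmetric. Every $v\in\R^n$ is orthogonal to a nonzero vector of $E$, so
$v^tAv=0$ on $\R^n$. A symmetric matrix with this property is zero. This
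contradiction proves the claim.

We may therefore assume $E\subset\C\times\{0\}$. Then $Q_{\bar z_j}=0$ for
$j\ge2$, and so
\begin{equation*}
Q=\bar z_1\ell(z)+b\bar z_1^2
\end{equation*}
with $\ell\ne0$ linear. If $\ell$ is a multiple of $z_1$, we rescale $w$ and
rotate $z_1$ to get B.$\gamma$. Otherwise we rescale $w$ to make
$b\in\{0,1\}$, and take $\ell$ as the coordinate $z_2$ to get C.0 or C.1.

It remains to tell the models apart. A biholomorphism from $w=Q$ to
$w=\tilde Q$ preserves the tangent space $\{w=0\}$, so its linear part is
$(Cz+\beta w,\lambda w)$. Comparing the nonholomorphic quadratic terms gives
\begin{equation*}
\lambda A=C^*\tilde AC,\qquad \lambda B=C^*\tilde B\bar C .
\end{equation*}
Thus the ranks of $A$ and $B$ are invariants, as is the property that $A$ is
a multiple of a Hermitian matrix. This leaves only B.$\gamma$ and
B.$\tilde\gamma$ to compare. For these the first equation gives
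$(Cz)_1=cz_1$ with $\lambda=\abs c^2$. The second gives
$\abs c^2\gamma=\bar c^2\tilde\gamma$, whence $\gamma=\tilde\gamma$.
\end{proof}

\section{Extension of the Levi-foliation for types C.0 and C.1}\label{sec:fol}

\begin{proof}[Proof of Theorem~\ref{thm:fol}]
Write $\rho=\bar z_1z_2+\epsilon\bar z_1^2+O(3)$. Let us show that $p_1$
divides each $p_j$ in the ring $\C\{z,\bar z\}$ of convergent series. With
$e_j$ the standard basis, the vectors $v_j=\bar p_1e_j-\bar p_je_1$ are
orthogonal to $p$. Put $N=Lv_2$. The equation $v_j^*Lv_2=0$ holds on $M_{CR}$,
hence everywhere, and it reads
\begin{equation*}
p_1N_j=p_jN_1 .
\end{equation*}
Here
\begin{equation*}
p_1=z_2+2\epsilon\bar z_1+O(2),\qquad
N_1=L_{12}\bar p_1-L_{11}\bar p_2=\bar z_2+2\epsilon z_1+O(2).
\end{equation*}
The series $p_1$ is prime, since its linear part is nonzero. It does not
divide $N_1$, since the two linear parts are not proportional. So
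$p_j=q_jp_1$ with $q_j$ real-analytic. For $j\ge2$ we have $p_j=O(2)$, and
hence $q_j(0)=0$.

The vector fields $\partial_{\bar z_j}-q_j\partial_{\bar z_1}$, $j\ge2$,
annihilate $\rho$ and span $T^{(0,1)}M$ at CR points. Their real and
imaginary parts span a real-analytic distribution of constant rank $2n-2$.
It is involutive on the dense set $M_{CR}$, hence everywhere. The Frobenius
theorem gives the required foliation.

In the $z$-space the leaves have complex tangent spaces, so they are complex
hypersurfaces, and $\rho$ is holomorphic on each of them. The leaf through
$0$ is tangent to $\{z_1=0\}$. Thus, with $\xi=(z_2,\dots,z_n)$, the leaf
through $(t,0)$ is a graph $z_1=\psi(t,\bar t,\xi)=t+O(2)$, where $\psi$ is
real-analytic and is holomorphic in $\xi$. The map
\begin{equation}\label{eq:param}
(t,\xi)\mapsto\bigl(\psi,\ \xi,\ \rho(\psi,\xi,\bar\psi,\bar\xi)\bigr),
\qquad t\in\C=\R^2,
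\end{equation}
is a diffeomorphism onto $M$. It is holomorphic in $\xi$, that is, CR.
\end{proof}

\section{The C.1 quadric as a normal form, and its automorphisms}

The next lemma holds for convergent and for formal series, with one proof.

\begin{lemma}\label{lem:W}
Let $\rho(z,x)=xz_2+x^2+O(3)$ be a series in $(z,x)\in\C^n\times\C$. There
are a unit $U$ and series $f=z_2+cw+O(2)$ and $g=w+O(2)$, where $c\in\C$,
such that
\begin{equation}\label{eq:W}
\rho(z,x)-w=U(z,w,x)\,\bigl(x^2+f(z,w)\,x-g(z,w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
At $z=w=0$ the left side is $x^2+O(x^3)$. Weierstrass preparation in $x$
gives \eqref{eq:W} with $U(0)=1$ and $f(0)=g(0)=0$. The linear terms of
\eqref{eq:W} show $g=w+O(2)$. The coefficients of $xz_j$ then show
$f=z_2+cw+O(2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Levi-flatness was noted in \S\ref{sec:levi}. Setting $x=\bar z_1$ in
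\eqref{eq:W}, we see that the submanifold is given by
$g=\bar z_1f+\bar z_1^2$. So the invertible map $(z_1,f,z_3,\dots,z_n,g)$
takes it to $M_{C.1}$.
\end{proof}

The automorphisms of $M_{C.1}$ (Theorem~12.4 of \cite{GL}, with the sign of
$F_2$ corrected) can be read off from the two roots $x,y$ of
$X^2+z_2X-w$. We have $z_2=-x-y$ and $w=-xy$. The symmetric series in $x,y$
are exactly the series in $z_2,w$, formally or convergently, because they are
the series even in $x-y$, and $(x-y)^2=z_2^2+4w$. For a series $h$, we write
$\bar h$ for the series with conjugated coefficients.

\begin{prop}\label{prop:aut}
A local biholomorphism $(F_1,\dots,F_{n+1})$ preserves $M_{C.1}$ if and only
if there is an invertible germ $h$ of one variable with
\begin{equation*}
F_1=h(z_1),\qquad F_2=-\bar h(x)-\bar h(y),\qquad F_{n+1}=-\bar h(x)\bar h(y).
\end{equation*}
\end{prop}

\begin{proof}
An automorphism permutes the leaves $z_1=\text{const}$, so $F_1(z,xz_2+x^2)$
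depends only on $(z_1,x)$. It is symmetric in $x,y$, so $F_1=h(z_1)$. A map
with this first component preserves $M_{C.1}$ exactly when $\bar h(x)$ is a
root of $X^2+F_2X-F_{n+1}$. By symmetry the other root is then $\bar h(y)$.
\end{proof}

\section{The involution of a type C.1 submanifold in
\texorpdfstring{$\C^3$}{C3}}

From now on $n=2$ and $z$ is a single variable. A formal CR function on
$\R^2\times\C$ is a series in $z$, $x=\bar z$, and $\xi$. We replace $\xi$ by
$y=-x-\xi$ and treat $(z,x,y)$ as independent variables, so that
\begin{equation*}
\xi=-x-y,\qquad w=-xy,\qquad \eta=(x-y)/2 .
\end{equation*}
Let $\sigma(z,x,y)=(z,y,x)$. The $\sigma$-even series are the series in
$(z,\xi,w)$, and the $\sigma$-odd series are their products with $\eta$.
Weight in $(z,\xi,w)$ is degree in $(z,x,y)$.

By a \emph{parametrization} we mean a formal map
$\varphi=(z+O(2),\,\xi+O(2),\,w+O(3))$ in the variables $(z,x,y)$. Its
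\emph{image} is the formal submanifold obtained by putting $x=\bar z$ and
$y=-\bar z-\xi$. Each $\varphi_a$ is a parametrization. By \eqref{eq:param},
each real-analytic Levi-flat $M$ of type C.1 has a convergent one, after a
linear change of coordinates.

\begin{lemma}\label{lem:deck}
For each parametrization $\varphi$ there is exactly one formal map
$\tau\ne\mathrm{id}$ with $\varphi\circ\tau=\varphi$. It is an involution with
linear part $\sigma$. Every $\tau$-invariant series $u$ equals
$v\circ\varphi$ for a unique series $v$. If $\varphi$ converges, so does
$\tau$, and $v$ converges whenever $u$ does.
\end{lemma}

\begin{proof}
For $\varphi_0=(z,-x-y,-xy)$ the statements hold with $\tau=\sigma$.
Uniqueness of $\tau$ follows because a map $(z',x',y')$ preserving
$\varphi_0$ has $z'=z$, $x'+y'=x+y$, and $(x'-x)(x'-y)=0$.

In general write $\varphi=(\varphi^1,\varphi^2,\varphi^3)$. As
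$(\varphi^1,\varphi^2,x)$ are coordinates,
$\varphi^3=\rho(\varphi^1,\varphi^2,x)$ with $\rho$ as in Lemma~\ref{lem:W}.
For the invertible map $F=(z_1,f,g)$, equation \eqref{eq:W} gives
$F\circ\varphi=\varphi_0\circ\Psi$, where
$\Psi=(\varphi^1,\,x,\,-x-f\circ\varphi)$ is tangent to the identity. All the
statements now carry over from $\varphi_0$, with
$\tau=\Psi^{-1}\circ\sigma\circ\Psi$.
\end{proof}

The formal CR automorphisms of $\R^2\times\C$ are the invertible maps
\begin{equation}\label{eq:G}
G=\bigl(g(z,x),\ \bar g(x,z),\ k(z,x,y)\bigr).
\end{equation}
We call them \emph{admissible}.

\begin{lemma}\label{lem:lift}
Let $\tilde\varphi,\varphi$ be parametrizations with involutions
$\tilde\tau,\tau$. An invertible formal map $F$ takes the image of
$\tilde\varphi$ to that of $\varphi$ if and only if
\begin{equation}\label{eq:lift}
F\circ\tilde\varphi=\varphi\circ G
\end{equation}
for an admissible $G$. An admissible $G$ occurs in this way if and only if
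$G\circ\tilde\tau=\tau\circ G$. It determines $F$, and $F$ converges if
$\tilde\varphi$, $\varphi$, and $G$ do.
\end{lemma}

\begin{proof}
That $F$ takes one image to the other means that \eqref{eq:lift} holds for a
formal real change of the parameters $(z,\xi)$. Write it as
$G=(g,\bar g,k)$, where for now the components are series in
$z,\bar z,\xi,\bar\xi$. Differentiating in $\bar\xi$ gives
$(D\varphi\circ G)\,G_{\bar\xi}=0$. Since $\det D\varphi=\pm(x-y)+O(2)$ is a
nonzero series, $G_{\bar\xi}=0$. From $\bar g_{\bar\xi}=0$ we also get
$g_\xi=0$. So $G$ is admissible.

If \eqref{eq:lift} holds, then $G^{-1}\circ\tau\circ G$ preserves
$\tilde\varphi$, so it equals $\tilde\tau$. Conversely, let
$G\circ\tilde\tau=\tau\circ G$. Then $\varphi\circ G$ is
$\tilde\tau$-invariant, and Lemma~\ref{lem:deck} gives a unique $F$
satisfying \eqref{eq:lift}, convergent if the data are. The same argument for
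$G^{-1}$ produces the inverse of $F$.
\end{proof}

We must therefore classify involutions under admissible conjugation. Call an
involution with linear part $\sigma$ \emph{reduced} if
\begin{equation*}
\tau=\bigl(T(z,x,y),\,y,\,x\bigr)\qquad\text{and}\qquad T(z,x,0)=z .
\end{equation*}
Applying $\tau$ to the identity $\tau(z,x,0)=(z,0,x)$ shows that then
$T(z,0,y)=z$ as well.

\begin{prop}\label{prop:reduced}
\leavevmode
\begin{enumerate}[(i)]
\item Every involution $\tau$ with linear part $\sigma$ is conjugate to a
reduced one by an admissible map tangent to the identity. The map converges
if $\tau$ does.
\item An admissible map conjugates a given reduced involution to a reduced
one if and only if it equals
\begin{equation*}
G_h=\bigl(h(z),\,\bar h(x),\,\bar h(y)\bigr)
\end{equation*}
for an invertible series $h$ in one variable.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Any $g(z,x)=z+O(2)$ defines admissible coordinates
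\begin{equation*}
z'=g(z,x),\qquad x'=\bar g(x,z),\qquad y'=x'\circ\tau ,
\end{equation*}
tangent to the old ones, in which $\tau$ exchanges the last two variables.
Taking $g=z$, we may assume $\tau=(T,y,x)$. We make two more such changes.

First take $g=z-T(0,0,x)$. This function vanishes on the image under $\tau$
of the line $\{z=x=0\}$, and the line keeps its equations. So in the new
coordinates $\tau(0,0,y)=(0,y,0)$. Applying $\tau$ gives $T(0,x,0)=0$.

Next take $g=T(z,x,0)$, which is now $z$ times a unit. Then $x'$ is $x$ times
a unit, and so $y'$ is $y$ times a unit. The map $z\mapsto T(z,0,0)$ is an
involution tangent to the identity, so it is the identity: the second iterate
of $z+cz^m+\cdots$ is $z+2cz^m+\cdots$. Thus $g(z,0)=z$. On
$\{y'=0\}=\{y=0\}$ we obtain
\begin{equation*}
z'\circ\tau=g\bigl(T(z,x,0),0\bigr)=T(z,x,0)=z' .
\end{equation*}
Hence $\tau$ is reduced in the new coordinates.

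(ii) The map $G_h$ commutes with $\sigma$, acts separately on the variables,
and preserves $\{y=0\}$, so it takes reduced involutions to reduced ones.
Conversely, let $G\circ\tilde\tau=\tau\circ G$ with $G$ as in \eqref{eq:G}
and both involutions reduced. The first two components read
\begin{equation*}
g(\tilde T,y)=T\bigl(g(z,x),\bar g(x,z),k\bigr),\qquad \bar g(y,\tilde T)=k .
\end{equation*}
At $z=x=0$ the first equation gives $g(0,y)=T(0,0,k)=0$. The second then
gives $k(z,x,0)=\bar g(0,z)=0$. At $y=0$ the first equation now becomes
$g(z,0)=g(z,x)$. So $g=h(z)$ and $k=\bar h(y)$.
\end{proof}

\section{Formal normal form for type C.1 submanifolds in
\texorpdfstring{$\C^3$}{C3}}

Let us first match reduced involutions with the series $a$.

\begin{lemma}\label{lem:bij}
Sending $a$ to the involution of $\varphi_a$ is a bijection from formal
series onto reduced involutions. If $a,\tilde a$ correspond to
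$(T,y,x),(\tilde T,y,x)$, then $\tilde T-T$ and $2(\tilde a-a)w\eta$ have the
same homogeneous part of lowest degree.
\end{lemma}

\begin{proof}
Given $a$, put $Z=z+aw\eta$. By the implicit function theorem,
$Z(T,y,x)=Z(z,x,y)$ has a solution $T=z+O(2)$. As $Z=z$ when $xy=0$, we have
$T(z,x,0)=z$. The map $\tau=(T,y,x)$ preserves $\varphi_a$, so it is the
involution of $\varphi_a$, and it is reduced. Since $Z\circ\tau=Z$ and $Z-z$
is $\sigma$-odd,
\begin{equation}\label{eq:S}
SZ=2z,\qquad\text{where}\quad Su=u\circ\sigma+u\circ\tau .
\end{equation}

Conversely, let $\tau$ be reduced. The operator $S$ is
$u\mapsto2u\circ\sigma$ plus an operator that raises the order of vanishing.
So it is bijective on formal series, and \eqref{eq:S} has exactly one
solution $Z$. The identity $S(u\circ\tau)=(Su)\circ\sigma$ shows that
$Z\circ\tau$ is a solution too. Hence $Z\circ\tau=Z$, and \eqref{eq:S} says
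that $Z-z$ is $\sigma$-odd. On $\{y=0\}$ we have $\sigma=\tau$, so there
\eqref{eq:S} gives $Z=z$. Thus $Z-z=aw\eta$ for a unique $a$, and $\tau$ is
the involution of $\varphi_a$.

Finally, with $\tilde S,\tilde Z$ belonging to $\tilde a$,
\begin{equation*}
\tilde S(\tilde Z-Z)=SZ-\tilde SZ=Z\circ\tau-Z\circ\tilde\tau
=(T-\tilde T)\,U,\qquad U(0)=1 .
\end{equation*}
As $\tilde Z-Z$ is $\sigma$-odd, the lowest part of the left side is that of
$-2(\tilde Z-Z)$.
\end{proof}

If $a$ corresponds to $\tau$, let $a^h$ correspond to
$G_h^{-1}\circ\tau\circ G_h$. This is a right action of the invertible series
$h$, and it fixes $a=0$. By Lemma~\ref{lem:lift} and
Proposition~\ref{prop:reduced}, every $M$ as in Theorem~\ref{thm:formal} is
formally equivalent to some $M_a$, and the formal equivalences from
$M_{\tilde a}$ to $M_a$ are the maps induced by the $h$ with $\tilde a=a^h$.
For $h(z)=cz$, direct substitution gives
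\begin{equation}\label{eq:dilcheck}
\varphi_a\circ G_h
=\bigl(cz+\bar c^{\,3}(a\circ\delta_c)\,w\eta,\ \bar c\xi,\ \bar c^2w\bigr)
=\delta_c\circ\varphi_{\tilde a},
\qquad \tilde a=c^{-1}\bar c^{\,3}a\circ\delta_c .
\end{equation}
So a linear $h$ induces $\delta_c$ and acts by \eqref{eq:dilation}. It remains
to consider $h$ tangent to the identity.

\begin{lemma}\label{lem:action}
Let $a\ne0$ and $h(z)=z+bz^{m+1}+O(m+2)$ with $m\ge1$. Then $a^h-a$ has no
terms of weight less than $s+m$, and its coefficient of
$z^{i_*}\xi^{j_*+m}w^{k_*}$ is
\begin{equation*}
(-1)^m(j_*+k_*+2)\,a_{i_*j_*k_*}\,\bar b .
\end{equation*}
\end{lemma}

\begin{proof}
Let $T,\tilde T$ correspond to $a,a^h$. The conjugacy reads
\begin{equation}\label{eq:conj}
h(\tilde T)-h(z)=(T-z)\circ G_h .
\end{equation}
Lemma~\ref{lem:bij}, applied to $0$ and $a$, shows that the lowest part of
$T-z$ is $P=2a_sw\eta$, of degree $d=s+3$. Put
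$D=x^{m+1}\partial_x+y^{m+1}\partial_y$. The two sides of \eqref{eq:conj} are
\begin{gather*}
(\tilde T-z)\bigl(1+(m+1)bz^m+O(m+1)\bigr),\\
T-z+bz^{m+1}P_z+\bar b\,DP+O(d+m+1).
\end{gather*}
We solve for $\tilde T-T$ and use Lemma~\ref{lem:bij} again to get
\begin{equation}\label{eq:var}
2(a^h-a)w\eta=b\bigl(z^{m+1}P_z-(m+1)z^mP\bigr)+\bar b\,DP+O(d+m+1).
\end{equation}
This proves the first assertion.

The polynomials
\begin{equation*}
D\xi=-x^{m+1}-y^{m+1},\qquad \frac{Dw}{w}=x^m+y^m,\qquad
\frac{D\eta}{\eta}=\frac{x^{m+1}-y^{m+1}}{x-y}
\end{equation*}
are weighted homogeneous in $\xi,w$. Setting $y=0$, so that $w=0$ and
$x=-\xi$, we find that their terms of top degree in $\xi$ are $\xi(-\xi)^m$,
$(-\xi)^m$, and $(-\xi)^m$. Therefore
\begin{equation*}
D(z^i\xi^jw^k\cdot w\eta)
=\bigl((-1)^m(j+k+2)\,z^i\xi^{j+m}w^k+\cdots\bigr)\,w\eta ,
\end{equation*}
where the omitted terms have lower degree in $\xi$. The term with $b$ in
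\eqref{eq:var} does not raise the degree in $\xi$. As $j_*$ is maximal, only
the monomial $z^{i_*}\xi^{j_*}w^{k_*}$ of $a_s$ contributes to the coefficient
in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
We may assume $M=M_a$. As $0$ is fixed by the action, we may also assume
$a\ne0$. For $m=1,2,\dots$ in turn, act by $z+b_mz^{m+1}$, where $b_m$ is
chosen by Lemma~\ref{lem:action} to achieve the $m$th condition in
\eqref{eq:normalized}. The $m$th step changes neither $a_s$ nor the earlier
conditions. The compositions converge formally, and their limit normalizes
$a$.

Suppose that $a$ and $a^h$ are both normalized. Write $h=h_1\circ h_0$ with
$h_0$ linear and $h_1$ tangent to the identity. Since \eqref{eq:dilation}
preserves the set of monomials that occur, $a^{h_1}$ is normalized. By
Lemma~\ref{lem:action}, $h_1-z$ cannot have a first nonzero term. So $h$ is
linear. This proves uniqueness, and it shows that the automorphisms of $M_a$
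are the $\delta_c$ for which \eqref{eq:dilation} fixes $a$. For these the
terms of weight $s$ give $\abs c^{s+2}=1$. They thus form a closed subgroup
of the circle, which is finite or the whole circle.
\end{proof}

\section{Convergence and divergence}

Let us prove Theorem~\ref{thm:conv}. The first statement holds because
reduction of the involution is a convergent operation.

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:conv}]
By Proposition~\ref{prop:reduced}, the two submanifolds have convergent
parametrizations with reduced involutions $(T,y,x)$ and $(\tilde T,y,x)$. A
formal equivalence gives a formal $h=cz+O(2)$ satisfying \eqref{eq:conj}. By
Lemma~\ref{lem:lift} it suffices to find a convergent one. If $T=z$, then
$\tilde T=z$, and the identity will do.

If $T\ne z$, we show that $h$ itself converges. Expand $T-z$ in the monomials
$y^kz^i$, ordered first by $k$ and then by $i$. Let $u(x)y^kz^i$ be the first
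nonzero term. Then $u(0)=0$, because $T(z,0,y)=z$. The left side of
\eqref{eq:conj} is $\tilde T-z$ times a series equal to $h'(z)$ at $y=0$. So
the first term of $\tilde T-z$ is $\tilde u(x)y^kz^i$, where
\begin{equation*}
c\,\tilde u(x)=c^i\bar c^{\,k}\,u\bigl(\bar h(x)\bigr).
\end{equation*}
Both $u$ and $\tilde u$ converge. Write $u=v^l$ with $l\ge1$, $v$ convergent,
$v(0)=0$, and $v'(0)\ne0$. Then $v\circ\bar h$ is a formal $l$th root of a
convergent series, so it converges. Hence so does $h$.
\end{proof}

The second statement holds because inverting the operator $S$ can destroy
convergence.

\begin{example}
Put $t=w\eta$ and $T=z/(1-tz)$. As $t$ is $\sigma$-odd, $\tau=(T,y,x)$ is a
reduced involution. It belongs to the convergent parametrization
$\varphi=\bigl((z+T)/2,\,\xi,\,w\bigr)$. The image $M$ of $\varphi$ is
foliated by complex curves, so it is a real-analytic Levi-flat submanifold of
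type C.1.

Let $V=z^2\partial_z$, whose flow at time $t$ is $z\mapsto T$. A series $u$ in
$(z,t)$ satisfies $u\circ\tau=e^{tV}(u\circ\sigma)$. So the solution of
\eqref{eq:S} has $Z\circ\sigma=2(1+e^{tV})^{-1}z$, that is,
\begin{equation*}
Z=z+\tanh(tV/2)\,z=z+\sum_{k\text{ odd}}c_k\,k!\,t^kz^{k+1},
\qquad \tanh(X/2)=\sum c_kX^k .
\end{equation*}
The series of $\tanh$ has a finite radius of convergence, so $Z$ diverges.
The corresponding $a$ is $z^2/2$ plus terms of higher weight divisible by
$w$. It is therefore normalized.

Suppose a convergent $F$ took $M$ to a normal form. After a dilation we may
assume this form is $M_a$. Then $F\circ\varphi=\varphi_a\circ G_h$ with
$a^h=a$, so $h$ is linear. Hence $\varphi_a=(Z,\xi,w)$ converges, a
contradiction.
\end{example}

\end{document}
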